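# Sublinear-Time Approximation Schemes for Low-Dimensional Embeddings

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a matrix $D$ of dissimilarities among $n$ objects, the $k$-Euclidean Metric Violation problem ($k$-EMV) asks for points in $\mathbb R^k$ whose distance matrix $X$ minimizes the mean squared error $\|D-X\|^2$. For inputs with $B$-bit entries, Anderson, Bakshi and Hopkins achieve cost $\mathrm{OPT}+\varepsilon\|D\|^2$ in time $B^{O(k^2\log(k/\varepsilon)/\varepsilon^4)}\,\mathrm{poly}(n)$.

We achieve the stronger guarantee $\|D-X\|\le\sqrt{\mathrm{OPT}}+\varepsilon\|D\|$ with $2^{O(k/\varepsilon^2)}\cdot n$ arithmetic operations. The algorithm reads only $\mathrm{poly}(1/\varepsilon)$ random columns of $D$. It needs neither the triangle inequality nor a bound on the entries.

Two reductions limit further improvement. First, the additive problem encodes approximate Max-Cut on $\Omega(k/\varepsilon^2)$ edges, which matches our exponent. Second, for $k\ge4$, a multiplicative $(1+\varepsilon)$-approximation in time $B^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n)$ would solve 3SAT on $N$ clauses in time $2^{N^{1-\Omega(1)}}$.

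## 1 Introduction

*Multidimensional scaling* places a collection of objects in $\mathbb R^k$ so that their distances match a given table of dissimilarities as well as possible. The least-squares formulation has been a standard tool of data analysis since Kruskal [Kru64]. It is NP-hard already on the line [CD06], and the methods in everyday use find only local optima.

Anderson, Bakshi and Hopkins [ABH25] gave the first polynomial-time additive approximation scheme for this problem, by rounding a Sherali–Adams relaxation. The exponent in their running time is roughly $k^2/\varepsilon^4$, and its base grows with the bit length of the input.

This paper gives a scheme with a stronger guarantee, exponent $O(k/\varepsilon^2)$ and a constant base. For fixed $\varepsilon$ its running time is linear in $n$, and hence sublinear in the input size. The method is to write the objective as a quadratic form in a Hilbert space, guess its concave part from a small sample, and minimize the convex remainder. We then show that a smaller exponent, or a multiplicative guarantee in comparable time, would give correspondingly fast algorithms for Max-Cut.

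### 1.1 Results

**$k$-Euclidean Metric Violation.** Let $\mathbb E_i$ and $\mathbb E_{ij}$ denote uniform averages over $[n]$ and $[n]^2$, and put $\|D\|^2=\mathbb E_{ij}d_{ij}^2$.

**Problem 1.1** ($k$-EMV). Given a symmetric nonnegative matrix $D=(d_{ij})$ with zero diagonal, find $x_1,\dots,x_n\in\mathbb R^k$ minimizing
$$F(x)=\mathbb E_{ij}\big(d_{ij}-|x_i-x_j|\big)^2 .$$
The minimum is denoted $\mathrm{OPT}_k$.

The main theorem of [ABH25] finds, in time $B^{O(k^2\log(k/\varepsilon)/\varepsilon^4)}\mathrm{poly}(n)$, an embedding with
$$F(x)\le \mathrm{OPT}_k+\varepsilon\|D\|^2. \tag{1}$$

**Theorem 1.2** (Sublinear-time scheme, see Theorem 5.1). *There is an algorithm that, given $D$, $k$ and $0<\varepsilon<1$, reads $\mathrm{poly}(1/\varepsilon)$ random columns of $D$, performs $2^{O(k/\varepsilon^2)}\cdot n$ arithmetic operations, and with probability at least $0.99$ outputs an embedding in $\mathbb R^k$ with*
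$$\sqrt{F(x)}\le\sqrt{\mathrm{OPT}_k}+\varepsilon\|D\|. \tag{2}$$

Since $\mathrm{OPT}_k\le\|D\|^2$, guarantee (2) implies (1) with $3\varepsilon$ in place of $\varepsilon$. Deriving (2) from (1) requires accuracy $\varepsilon^2$, at which the exponent of [ABH25] exceeds $k^2/\varepsilon^8$. The proof also gives three variants.

- The factor $k$ in the exponent can be replaced by $\min(k,\varepsilon^{-2})$, and by $\min(k,\varepsilon^{-1})$ if (1) suffices. Thus (1) takes time $2^{O(1/\varepsilon^3)}n$ even when $k$ is part of the input.
- If $D$ is Euclidean in some dimension, as in dimensionality reduction, then (1) takes time $2^{O(k/\varepsilon)}n$.
- Guarantee (2) can be met deterministically in time $2^{O(k/\varepsilon^2)}\mathrm{poly}(n)$.

**The exponent $k/\varepsilon^2$.** Let $\mathrm{Cut}_\gamma$ be the following problem. The input is a simple graph with $m$ edges and all degrees in $\{1,2,3\}$, and the task is to find a cut within $\gamma m$ of the maximum.

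**Theorem 1.3** (Matching reduction, see Section 6). *For every $\gamma>0$ there is a constant $C$ such that the following holds for every fixed $k\ge1$ and all large $m$. A randomized polynomial-time reduction maps an instance of $\mathrm{Cut}_\gamma$ to an instance of $k$-EMV and an accuracy $\varepsilon$ with $k/\varepsilon^2\le Cm$. With probability at least $0.9$, any embedding satisfying (1) yields a solution of $\mathrm{Cut}_\gamma$ in polynomial time.*

The constant $C$ does not depend on $k$, so the reduction matches both parameters in our exponent.

**Multiplicative error.** The natural strengthening of either scheme is cost $(1+\varepsilon)\mathrm{OPT}_k$ in a running time of the same form. The next reduction shows what this would entail.

**Theorem 1.4** (Multiplicative approximation, see Section 7). *For all $k\ge4$ and $\gamma>0$ there is a constant $C$ such that the following holds whenever $1/m\le\varepsilon\le1/C$. A randomized reduction maps an instance of $\mathrm{Cut}_\gamma$ to an instance of $k$-EMV with $n\le(m\,2^{\varepsilon m})^C$ points. With probability at least $0.9$, any embedding of cost at most $(1+\varepsilon)\mathrm{OPT}_k$ yields a solution of $\mathrm{Cut}_\gamma$. Both steps take time $\mathrm{poly}(n)$. The instance is a Euclidean distance matrix rounded to $O(\log n)$ bits.*

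**Corollary 1.5** (Conditional lower bounds). *Algorithms and hypotheses here are randomized.*

*(a) Suppose 3SAT on $N$ clauses has no $2^{O(N^{1-\beta})}$-time algorithm for any $\beta>0$. Then for no $k\ge1$ and $\beta>0$ can (1) be achieved in time $2^{O(\varepsilon^{-2+\beta})}\mathrm{poly}(n,B)$. For no $k\ge4$ can cost $(1+\varepsilon)\mathrm{OPT}_k$ be achieved in time $B^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n)$.*

*(b) Under Gap-ETH [Din16, MR17] there is an absolute $c>0$ such that for no $k\ge1$ can (1) be achieved in time $2^{ck/\varepsilon^2}\mathrm{poly}(n,B)$. For no $k\ge4$ and no function $f$ can cost $(1+\varepsilon)\mathrm{OPT}_k$ be achieved in time $f(\varepsilon)(nB)^{o(1/\varepsilon)}$.*

Refutations of ETH have recently been claimed (see the discussion in [Bar26]), and we have not checked them. If they are correct, part (b) is vacuous. The hypothesis in part (a) fails only if a polynomial factor can be saved in the exponent for 3SAT. Theorems 1.2–1.4 are unconditional.

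We do not give a multiplicative scheme. Theorem 1.4 does not exclude one with running time $n^{f(k,\varepsilon)}$, and it says nothing about $k\le3$. Theorem 1.3 concerns fixed $k$ and does not cover $k$ growing with $1/\varepsilon$.

### 1.2 Related Work

**Fitting Euclidean metrics.** The closest earlier result is the scheme of [ABH25]. Dhamdhere [Dha04] gave a logarithmic approximation on the line. Bartal, Fandina and Neiman [BFN19] combine semidefinite programming with random projection, and Lemma 3.4 is a form of their argument. The related Kamada–Kawai objective is studied in [DHKLU21, BCHJL25]. Working from a few columns is the idea of landmark scaling [dST04], which was designed for classical scaling.

Minimizing the *number* of violated distances has a PTAS in fixed dimension [BDMN26], and even one whose exponent of $n$ is independent of $\varepsilon$ [Fan26]. For entrywise $\ell_p$ low-rank approximation with even $p$, the additive scheme of [ABH25] was improved to a PTAS in [ABH26].

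**Indefinite quadratic optimization.** Enumerating only the concave directions of a quadratic objective is a known strategy [Vav92]; see [AHRS25] for a recent use. We combine it with Maurey's sampling argument [Pis81], telescoped over scales as in multilevel Monte Carlo [Gil08]. We also use column sampling [FKV04] and the Frank–Wolfe method [FW56].

**Lower bounds.** Jain, Koehler and Risteski [JKR19] prove lower bounds from sparse instances for dense problems whose error is measured by a Frobenius norm. Section 6 uses the same scaling, together with a theorem of Buja, Logan, Reeds and Shepp [BLRS94]. Encoding bits by reflections goes back to Saxe [Sax79]. Section 7 relies on the logarithmic energy of a domain wall in the inverse-square Ising chain, a phenomenon familiar in statistical physics [Tho69].

## 2 Technical Overview

Take $\|D\|=1$ throughout this section.

### 2.1 Euclidean Metric Violation in Sublinear Time

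Euclidean distance is a *squared* distance in a Hilbert space: $|x-y|=|\phi(x)-\phi(y)|^2$. For centered embeddings, the objective is therefore a sum of one-point terms and a quadratic form in $\phi(x_1),\dots,\phi(x_n)$. The matrix of this form is a multiple of $D/n$.

A normalized Euclidean distance matrix has bounded nuclear norm, and $D$ is within $\sqrt{\mathrm{OPT}_k}$ of one. So the $s$ largest singular values of $D/n$ have average $\zeta=O(\sqrt{\mathrm{OPT}_k/s}+1/s)$. For $s\approx1/\varepsilon^2$ this is the error that (2) permits, and we may discard all other eigenvalues.

The positive eigenvalues give a convex problem over product distributions. The negative ones can be linearized if we know the optimal positions of $s$ suitably sampled points. Guessing each position accurately would cost $k\log s$ bits. Instead we guess many positions coarsely and few finely, which costs $O(ks)$ bits in total.

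To avoid reading all of $D$, we use the bound $\langle\phi(x),\phi(y)\rangle\le\min(|x|,|y|)$. It implies that a sparse set of entries has little effect on the quadratic form, however large those entries are. We may therefore cap the entries, after which uniform column sampling works.

### 2.2 The Reductions

When all dissimilarities are equal, the objective fixes the distribution of the points but not which point goes where. For Theorem 1.3 we perturb this instance. Weak potentials give each point a list of $2^{\Omega(k)}$ preferred locations, and a matrix of rank about $1/\varepsilon^2$ couples the choices.

For Theorem 1.4, heavy anchors in a hyperplane fix every point up to reflection. The reflections act as spins with inverse-square interactions. We draw a graph in $\mathbb R^3$, with a wire of $L$ points along each edge. An uncut edge forces a sign change on its wire, at cost about $\ln L$. In three dimensions, the interactions between different wires total only $O(m^2)$. So $\ln L\approx\varepsilon m$ suffices for a $(1+\varepsilon)$-approximation to reveal a good cut.

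## 3 Preliminaries

We write $|\cdot|$ for Euclidean and Hilbert norms. The operator, Frobenius and nuclear norms $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are unnormalized. The optimum over all dimensions is $\mathrm{OPT}_\infty=\mathrm{OPT}_n$.

**Fact 3.1** (Schoenberg [Sch38]). *There is a map $\phi$ from $\mathbb R^k$ to a real Hilbert space $\mathcal H$ with $\phi(0)=0$ and $|\phi(x)-\phi(y)|^2=|x-y|$. The same holds with $T(1-e^{-|x-y|/T})$ in place of $|x-y|$, for any $T>0$. Moreover, if a compactly supported signed measure $\omega$ of total mass zero satisfies $\iint|x-y|\,d\omega\,d\omega=0$, then $\omega=0$.*

The first and last claims follow from the formula $|y|=c_k\int(1-\cos\langle\xi,y\rangle)|\xi|^{-k-1}d\xi$. The second holds because $e^{-|y|}$ is a characteristic function. Our algorithms use $\phi$ only through
$$K(x,y)=\langle\phi(x),\phi(y)\rangle=\tfrac12\big(|x|+|y|-|x-y|\big),\qquad 0\le K(x,y)\le\min(|x|,|y|).$$

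**An equivalent objective.** Let $r_i=\mathbb E_jd_{ij}$ and $G(x)=F(x)+2|\mathbb E_ix_i|^2$. Then $G\ge F$, with equality for centered $x$, so $\min G=\mathrm{OPT}_k$. Expanding gives
$$\begin{aligned}G(x)&=\|D\|^2+2\,\mathbb E_i|x_i|^2-2\,\mathbb E_{ij}d_{ij}|x_i-x_j|\\&=\|D\|^2+\mathbb E_i\big(2|x_i|^2-4r_i|x_i|\big)+4\,\mathbb E_{ij}d_{ij}K(x_i,x_j).\end{aligned}\tag{3}$$

**Lemma 3.2** (Shrinking). *If $|x_i|>r_i$, then scaling $x_i$ down to norm $r_i$ decreases $G$. Hence a minimizer $x^*$ of $G$ has $|x_i^*|\le r_i$ for all $i$, and $\mathbb E_i|x_i^*|^2\le\|D\|^2$.*

*Proof.* The terms of $G$ involving $x_i$ are $\frac2n(|x_i|^2-2\mathbb E_jd_{ij}|x_i-x_j|)$. Scaling lowers $|x_i|^2$ by $(|x_i|+r_i)(|x_i|-r_i)$. It changes the other term in the bracket by at most $2r_i(|x_i|-r_i)$. ∎

Giving a point *multiplicity* $t$ means replacing it by $t$ copies at mutual dissimilarity zero.

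**Lemma 3.3** (Merging copies). *Any embedding can be modified in polynomial time, without increasing $F$, so that all copies of each point coincide.*

*Proof.* For each point in turn, find the copy with the least total error against the points that are not its copies. Move all the copies there. ∎

**Lemma 3.4** (Reducing the dimension). *For all $k,t\ge1$ we have $\mathrm{OPT}_t\le\mathrm{OPT}_k+2\|D\|^2/t$.*

*Proof.* Let $\Gamma$ be a $t\times k$ Gaussian matrix scaled so that $\mathbb E|\Gamma v|=|v|$. The mean of a $\chi_t$ variable is at least $t/\sqrt{t+1}$, so $\operatorname{Var}|\Gamma v|\le|v|^2/t$. Thus $\mathbb EF(\Gamma x^*)\le\mathrm{OPT}_k+\mathbb E_{ij}|x_i^*-x_j^*|^2/t$. The last average is at most $2\|D\|^2$ by Lemma 3.2. ∎

## 4 A Framework for Low-Rank Kernel Objectives

Put $\Phi(x)=n^{-1/2}(\phi(x_1),\dots,\phi(x_n))\in\mathcal H^n$. For a symmetric matrix $Q$ and $Z,Z'\in\mathcal H^n$, let $\langle Z,Z'\rangle_Q=\sum_{ij}Q_{ij}\langle Z_i,Z'_j\rangle$. When $Q\succeq0$, write $\|Z\|_Q^2=\langle Z,Z\rangle_Q$. Then
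$$\|\Phi(x)-\Phi(x')\|_I^2=\mathbb E_i|x_i-x_i'|,\qquad|\langle Z,Z\rangle_Q|\le\|Q\|_{\rm op}\|Z\|_I^2.\tag{4}$$

Fix radii $\rho_i\ge0$ and let $\bar\rho=(\mathbb E_i\rho_i^2)^{1/2}$. Fix a finite set $Y\subset\mathbb R^k$ containing $0$, and let $Y_i=\{y\in Y:|y|\le\rho_i\}$. Given functions $u_i:Y_i\to\mathbb R$, we minimize
$$J(x)=\mathbb E_iu_i(x_i)+\langle\Phi(x),\Phi(x)\rangle_Q\qquad\text{over }x\in\textstyle\prod_iY_i.$$

**Proposition 4.1** (Minimizing kernel objectives). *Let $s=2^h\ge2$ and $n\ge s^2$. Let $Q$ have rank at most $s$ and be given by its eigendecomposition. In time $2^{O(ks)}\mathrm{poly}(|Y|)\cdot n$ one can find $x$ such that, with probability at least $0.999$,*
$$J(x)\le\min J+O(\tau),\qquad\text{where }\tau=\bar\rho\,\|Q\|_*/s.$$

Split $Q=P-A$ into its positive and negative parts, so that $\operatorname{tr}P+\operatorname{tr}A=\|Q\|_*$. The next two lemmas deal with $A$ and $P$ in turn.

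**Lemma 4.2** (A short list for the concave part). *One can sample a list $\mathcal V\subset\mathcal H^n$ of size $2^{O(ks)}$ such that every fixed $x\in\prod_iY_i$ satisfies*
$$\mathbb E\min_{V\in\mathcal V}\|\Phi(x)-V\|_A^2\le22\tau.$$
*Each $V$ is an explicit linear combination of at most $2s$ vectors $\phi(y)$, each placed in a single coordinate.*

*Proof.* If $A=0$, take $\mathcal V=\{0\}$. Otherwise fix a distribution $p$ on $[n]$ with $p_i>0$ and $p_i\ge A_{ii}/(2\operatorname{tr}A)$.

Let $\mathcal N_0=\{0\}$. For $1\le\ell\le h$, let $\mathcal N_\ell$ be the set of points of the grid $4^{-\ell}k^{-1/2}\mathbb Z^k$ in the unit ball. Rounding coordinates toward zero shows that $\mathcal N_\ell$ is a $4^{-\ell}$-net of the ball. Comparing volumes gives $|\mathcal N_\ell|\le2^{O(k\ell)}$.

For each $1\le\ell\le h$, draw $t_\ell=s2^{-\ell}$ independent indices from $p$. A *guess* assigns to each draw, say of index $i$ at level $\ell$, a pair $(y,y')\in\rho_i\mathcal N_\ell\times\rho_i\mathcal N_{\ell-1}$. The vector $V$ of the guess is formed by adding, for each draw,
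$$\frac{\phi(y)-\phi(y')}{t_\ell\,p_i\sqrt n}$$
to coordinate $i$. The number of guesses is $2^{O(k\sum_\ell\ell t_\ell)}=2^{O(ks)}$.

Now fix $x$. Let $x_i^\ell$ be a nearest point to $x_i$ in $\rho_i\mathcal N_\ell$, and put $Z^\ell=\Phi(x^\ell)-\Phi(x^{\ell-1})$. By (4), $\|Z^\ell\|_I^2\le5\cdot4^{-\ell}\bar\rho$. Consider the guess that always chooses $(x_i^\ell,x_i^{\ell-1})$. Its vector $V$ has mean $\sum_\ell Z^\ell=\Phi(x^h)$. Adding the variances of the draws gives
$$\mathbb E\|V-\Phi(x^h)\|_A^2\le\sum_\ell\frac1{t_\ell}\sum_i\frac{A_{ii}}{p_i}|Z_i^\ell|^2\le\frac{10\,\bar\rho\operatorname{tr}A}{s}\sum_\ell2^{-\ell}\le10\tau.$$
Also $\|\Phi(x)-\Phi(x^h)\|_A^2\le\|A\|_{\rm op}4^{-h}\bar\rho\le\tau$. The claim follows from $(a+b)^2\le2a^2+2b^2$. ∎

For $V\in\mathcal V$, define $J_V(x)=J(x)+\|\Phi(x)-V\|_A^2$.

**Lemma 4.3** (Minimizing the convex part). *In time $\mathrm{poly}(k,s,|Y|)\cdot n$ one can sample $x$ with $\mathbb EJ_V(x)\le\min J_V+17\tau$.*

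*Proof.* The terms $\pm\|\Phi(x)\|_A^2$ cancel, so $J_V(x)=\Lambda(x)+\|\Phi(x)\|_P^2$, where $\Lambda$ is a sum of functions of one point each. For a tuple $\pi=(\pi_i)$ of distributions on the sets $Y_i$, put
$$j(\pi)=\mathbb E_\pi\Lambda+\|\mathbb E_\pi\Phi\|_P^2.$$
This is a convex quadratic function on a product of simplices, and it agrees with $J_V$ at the vertices.

Run the Frank–Wolfe method. At step $t=0,1,\dots$, move a fraction $\theta=2/(t+2)$ of the way toward the vertex that minimizes the current linearization of $j$. By (4), $\|\mathbb E_\pi\Phi\|_I^2\le\bar\rho$ for every $\pi$. Convexity therefore shows that the gap $e_t=j(\pi^t)-\min j$ obeys
$$e_{t+1}\le(1-\theta)e_t+4\theta^2\|P\|_{\rm op}\bar\rho.$$
By induction, $e_s\le16\|P\|_{\rm op}\bar\rho/(s+2)\le16\tau$.

Draw the $x_i$ independently from $\pi^s$. Only the diagonal of $P$ contributes rounding error:
$$\mathbb EJ_V(x)-j(\pi^s)=\frac1n\sum_iP_{ii}\operatorname{Var}\phi(x_i)\le\frac{\operatorname{tr}P\cdot\max_i\rho_i}{n}\le\frac{\bar\rho\operatorname{tr}P}{\sqrt n}\le\tau.$$

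For the running time, write $P=\sum_{a\le s}w_aw_a^\top$. The quadratic term and its gradient are computed from $K$, the vectors $w_a$, and the $s|Y|$ sums $\sum_iw_a(i)\pi_i(y)$. The linearization is minimized separately for each $i$. The function $\Lambda$ is tabulated from the explicit form of $V$. ∎

*Proof of Proposition 4.1.* Apply Lemma 4.3 to every $V\in\mathcal V$, and return the candidate with the least value of $J$. Let $x^\circ$ minimize $J$, and let $V$ minimize $\|\Phi(x^\circ)-V\|_A$ over the list. Since $J\le J_V$, the candidate $x$ for this $V$ has
$$\mathbb EJ(x)\le\mathbb EJ_V(x^\circ)+17\tau\le\min J+39\tau.$$
Apply Markov's inequality to $J(x)-\min J\ge0$. ∎

## 5 Euclidean Metric Violation: Algorithm and Analysis

**Theorem 5.1** (Approximation scheme for $k$-EMV). *Let $s\ge2$ be a power of two. The algorithm below reads $\mathrm{poly}(s)$ columns of $D$ and performs $2^{O(ks)}\cdot n$ operations. With probability at least $0.99$, its output satisfies*
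$$F(x)\le\mathrm{OPT}_k+O\left(\|D\|\sqrt{\frac{\mathrm{OPT}_\infty}{s}}+\frac{\|D\|^2}{s}\right).$$
*The implied constants are absolute.*

We may assume $n\ge s^2$. Otherwise give every point multiplicity $s^2$, and merge the copies at the end by Lemma 3.3. All samples below are uniform and independent.

> **Algorithm** (Sublinear-time scheme for $k$-EMV).
>
> **Input:** Query access to $D$, the dimension $k$, and the parameter $s$.
>
> **Operations:**
>
> 1. Sample $s^2$ columns, and let $\hat r_i$ be the average of row $i$ over them. Put $S=(\mathbb E_i\hat r_i^2)^{1/2}$. Call $i$ *heavy* if $\hat r_i>s^2S$. Set $\rho_i=0$ for heavy $i$, and $\rho_i=\hat r_i$ otherwise.
> 2. Let $T_0$ be the largest of $s^4$ sampled entries. Put $T=sT_0$ and $\psi(d)=T(1-e^{-d/T})$, with $\psi=0$ if $T=0$. Let $M$ denote the matrix $(\psi(d_{ij})/n)$, with columns $M_j$.
> 3. Let the columns of $U$ be an orthonormal basis for the span of $s^{16}$ sampled columns of $M$. Let $R$ be the average of $nU^\top M_je_j^\top U$ over $s^{24}$ fresh indices $j$. Put $\tilde M=\frac12U(R+R^\top)U^\top$. Obtain $Q$ from $\tilde M$ by keeping its $s$ eigenvalues of largest absolute value.
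> 4. Let $Y$ be the set of points of $\frac{S}{s\sqrt k}\mathbb Z^k$ with norm at most $s^2S$. Use Proposition 4.1 to approximately minimize
> $$J(x)=\mathbb E_i\big(2|x_i|^2-4\hat r_i|x_i|\big)+4\langle\Phi(x),\Phi(x)\rangle_Q .$$
>
> **Output:** The embedding $x^+$, obtained from $x$ by moving each heavy point $i$ to $\hat r_ie_1$.

The algorithm commutes with scaling, so we analyze it with $\|D\|=1$. Put $\sigma=\sqrt{\mathrm{OPT}_\infty}$ and $\zeta=\sigma/\sqrt s+1/s$. Call a pair $(i,j)$ *exceptional* if $d_{ij}>T_0$ or one of $i,j$ is heavy.

**Lemma 5.2** (Typical samples). *With probability at least $0.997$ we have $\mathbb E_i(\hat r_i-r_i)^2=O(s^{-2})$, $S=O(1)$ and $T=O(s^3)$, and the fraction of exceptional pairs is $O(s^{-4})$.*

*Proof.* The expectation of $\mathbb E_i(\hat r_i-r_i)^2$ is at most $s^{-2}$, and that of $T_0^2$ is at most $s^4$. By symmetry, a fresh random entry exceeds $T_0$ with probability at most $s^{-4}$. Apply Markov's inequality three times. The bound on $S$ then follows from $\mathbb E_ir_i^2\le1$. At most an $s^{-4}$ fraction of the points are heavy, by the definition of $S$. ∎

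We condition on this event from now on.

**The sketch has small nuclear norm.** We chose a smooth cap $\psi$ so that Fact 3.1 still applies after capping.

**Lemma 5.3** (Low-rank sketch). *With probability at least $0.998$, $\|M-Q\|_{\rm op}=O(\zeta)$ and $\|Q\|_*=O(s\zeta)$.*

*Proof.* Let $\|\cdot\|_{(s)}$ denote the sum of the $s$ largest singular values, which is a norm. Let $y$ minimize $G$ in dimension $n$, and put $M'=(\psi(|y_i-y_j|)/n)$. Since $\psi$ is 1-Lipschitz, $\|M-M'\|_F\le\sigma$. By Fact 3.1,
$$nM'=\nu\mathbf 1^\top+\mathbf 1\nu^\top-2C,$$
where $\nu_i=\psi(|y_i|)\le|y_i|$ and $C$ is a Gram matrix with diagonal $\nu$. Lemma 3.2 gives $\mathbb E_i\nu_i^2\le1$, so $\|M'\|_*\le4$. Therefore
$$\|M\|_{(s)}\le4+\sigma\sqrt s.\tag{5}$$

Next we compare $M$ with $\tilde M$. Every column has $|M_j|^2\le T^2/n$. Let $\Sigma$ be the average of $nM_jM_j^\top$ over the columns that define $U$. It has mean $M^2$, and $\mathbb E\|\Sigma-M^2\|_F^2\le T^4/s^{16}=O(s^{-4})$. With $\Pi=UU^\top$ we have $(I-\Pi)\Sigma=0$. So with probability at least $0.999$,
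$$\|(I-\Pi)M\|_{\rm op}^2=\|(I-\Pi)(M^2-\Sigma)(I-\Pi)\|_{\rm op}=O(s^{-2}).$$
Since $M-\Pi M\Pi=(I-\Pi)M+\Pi M(I-\Pi)$, this gives $\|M-\Pi M\Pi\|_{\rm op}=O(1/s)$.

Given $U$, the matrix $R$ has mean $U^\top MU$, and
$$\mathbb E\|R-U^\top MU\|_F^2\le T^2\|U\|_F^2/s^{24}=O(s^{-2}).$$
Outside a further event of probability $0.001$, we conclude that $\|M-\tilde M\|_{\rm op}=O(1/s)$.

By (5), $\|Q\|_*=\|\tilde M\|_{(s)}\le\sigma\sqrt s+O(1)=O(s\zeta)$. Every discarded eigenvalue has absolute value at most $\|Q\|_*/s$, so $\|\tilde M-Q\|_{\rm op}=O(\zeta)$. ∎

**The surrogate tracks the objective.** It remains to account for the cap, the heavy points and the grid.

**Lemma 5.4** (Accuracy of the surrogate). *Assume the conclusion of Lemma 5.3.*

*(a) There is a number $c$ such that $|G(x^+)-J(x)-c|=O(\zeta)$ for all $x\in\prod_iY_i$.*

*(b) Some $x\in\prod_iY_i$ has $G(x^+)\le\mathrm{OPT}_k+O(1/s)$.*

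*Proof.* We begin with two estimates, valid whenever $|z_i|\le\hat r_i$ for all $i$. By Cauchy–Schwarz,
$$\mathbb E_i|r_i-\hat r_i|\,|z_i|=O(1/s).\tag{6}$$
By $K(z_i,z_j)\le\sqrt{\hat r_i\hat r_j}$ and Hölder's inequality with exponents $2,4,4$,
$$0\le\mathbb E_{ij}\big[d_{ij}K(z_i,z_j)\mathbf 1_{(i,j)\text{ exceptional}}\big]\le S\cdot O(s^{-4})^{1/4}=O(1/s).\tag{7}$$

(a) Start from the second line of (3), evaluated at $x^+$. By (6), replacing $r_i$ with $\hat r_i$ costs $O(1/s)$. The one-point terms of the heavy points do not depend on $x$, and we absorb them into $c$.

Next compare $\mathbb E_{ij}d_{ij}K(x_i^+,x_j^+)$ with
$$\mathbb E_{ij}\psi(d_{ij})K(x_i,x_j)=\langle\Phi(x),\Phi(x)\rangle_M.$$
Exceptional pairs contribute $O(1/s)$ to each, by (7) and $\psi(d)\le d$. On the other pairs $x^+$ agrees with $x$, and $0\le d_{ij}-\psi(d_{ij})\le d_{ij}/s$. These pairs contribute at most $S/s$ to the difference. Finally, replacing $M$ by $Q$ costs at most $\|M-Q\|_{\rm op}S=O(\zeta)$, by (4).

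(b) Take a minimizer $x^*$ of $G$, and shrink each $x_i^*$ into the ball of radius $\hat r_i$. By Lemma 3.2 it moves by at most $|r_i-\hat r_i|$. Round each point that is not heavy toward zero into $Y_i$, which moves it by at most $S/s$. The root-mean-square displacement is $O(1/s)$. By the first line of (3) and Cauchy–Schwarz, $G$ changes by $O(1/s)$.

Now move each heavy point to $\hat r_ie_1$, a minimizer of $2|z|^2-4\hat r_i|z|$. Among the pair terms, only exceptional ones change. By (6) and (7), $G$ increases by $O(1/s)$. ∎

*Proof of Theorem 5.1.* We have $\bar\rho\le S=O(1)$ and $\|Q\|_*=O(s\zeta)$, so Proposition 4.1 returns $x$ with $J(x)\le\min J+O(\zeta)$. Lemma 5.4 gives $F(x^+)\le G(x^+)\le\mathrm{OPT}_k+O(\zeta)$. The total failure probability is at most $0.006$.

Steps 1–3 take $\mathrm{poly}(s)\cdot n$ operations, because $\tilde M$ and $Q$ are kept in factored form. Since $|Y|=s^{O(k)}$, step 4 takes $2^{O(ks)}\cdot n$ operations. ∎

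*Proof of Theorem 1.2 and its variants.* Take $s=\Theta(1/\varepsilon^2)$ large enough. Run the algorithm in dimension $\min(k,s)$, with any remaining coordinates understood to be zero. By Theorem 5.1, Lemma 3.4 and $\mathrm{OPT}_\infty\le\mathrm{OPT}_k$,
$$F\le\mathrm{OPT}_k+2\varepsilon\|D\|\sqrt{\mathrm{OPT}_k}+\varepsilon^2\|D\|^2,$$
which is (2). For (1), Lemma 3.4 allows dimension $\min(k,\lceil4/\varepsilon\rceil)$. If $D$ is Euclidean, then $\mathrm{OPT}_\infty=0$, so $s=\Theta(1/\varepsilon)$ suffices for (1).

For the deterministic version, take $\hat r_i=r_i$, $T_0=s^2\|D\|$ and $\tilde M=M$. In Lemma 4.3, round by conditional expectations. Lemma 4.2 uses only pairwise independence of its draws. Choose the $p_i$ to be multiples of $1/q$ for a prime $q\in[2n,4n]$, and try all $q^2$ seeds of the generator $t\mapsto a+bt\bmod q$. ∎

**Remark 5.5** (Precision). We count square roots and exponentials as single operations, and diagonalizing a $t\times t$ matrix as $\mathrm{poly}(t)$ operations. None of these needs to be exact. Rounding $\psi(d_{ij})$ to a multiple of $T/s^4$ changes $M$ by $O(1/s)$ in operator norm and makes it a scaled integer matrix. The remaining computations need only $\mathrm{poly}(k,s)\log n$ bits of accuracy, because every estimate has slack $1/s$. In the bit model the running time is multiplied by $\mathrm{poly}(B,\log n)$, with an absolute exponent.

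## 6 Hardness of Additive Approximation

This section proves Theorem 1.3. We start from the solution of the instance with equal dissimilarities.

**Fact 6.1** (Buja, Logan, Reeds and Shepp [BLRS94]). *Among probability measures on $\mathbb R^k$ with $\int|y|^2d\nu\le1$, the quantity $\iint|y-y'|\,d\nu\,d\nu$ has a unique maximizer. It is uniform on $[-\sqrt3,\sqrt3]$ for $k=1$, rotation invariant on the disc of radius $\sqrt{3/2}$ for $k=2$, and uniform on the unit sphere for $k\ge3$.*

Call the maximum $2\varrho$. A two-point measure and Cauchy–Schwarz show that $1/2\le\varrho\le1/\sqrt2$. Let $\mu$ be the maximizer dilated by $\varrho$. It is supported in the closed ball $\mathbb B$ of radius $2$ about the origin. By scaling,
$$\mathcal E(\nu)=\int|y|^2d\nu-\iint|y-y'|\,d\nu\,d\nu+\varrho^2$$
is nonnegative and vanishes only at $\mu$.

### 6.1 Simulating Placement Problems

A *placement problem* consists of

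- a simple graph $\Gamma$,
- positive integer node weights $\omega_i\ge\deg(i)$, with sum $\Omega$,
- 2-Lipschitz potentials $U_i:\mathbb B\to[0,9]$, and
- a number $R\ge2\sum_{ij\in\Gamma}1/(\omega_i\omega_j)$, where the sum is over edges.

A placement assigns a point $y_i\in\mathbb B$ to each node and has value
$$\Psi(y)=\sum_i\omega_iU_i(y_i)-2\sum_{ij\in\Gamma}|y_i-y_j|.$$
Let $\nu_y$ be the measure with mass $\omega_i/\Omega$ at each $y_i$. Call $y$ *$\delta$-balanced* if $\mathcal E(\nu_y)\le\delta/\sqrt R$.

**Lemma 6.2** (Simulation). *Fix $k$ and $\delta>0$, and let $R$ be large enough in terms of them. From a placement problem one can build a $k$-EMV instance on $O_{k,\delta}(\Omega)$ points with the following property. From any embedding satisfying (1) with $\varepsilon=\delta/(21\sqrt R)$, one can compute a placement $y$ such that*
$$\Psi(y)\le\Psi(y^\circ)+5\delta\Omega\qquad\text{for every $\delta$-balanced }y^\circ.$$
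*Both steps take polynomial time.*

*Proof.* **Representing the potentials.** The constants and the functions $|\cdot-a|$ with $a\in\mathbb B$ span a dense subspace of $C(\mathbb B)$. Indeed, a signed measure annihilating all of them is zero by Fact 3.1. The admissible potentials form a compact subset of $C(\mathbb B)$, by Arzelà–Ascoli.

Hence there are a nonempty finite set $\mathcal A=-\mathcal A\subset\mathbb B$, a number $\Lambda$, and a finite table of pairs $(c,g)$ with $c\in\mathbb R$ and $g:\mathcal A\to[-\Lambda,\Lambda]$, with the following property. Every admissible potential is within $\delta/2$ of one of the functions $c-\mathbb E_{a\in\mathcal A}\,g(a)|\cdot-a|$. These data depend only on $k$ and $\delta$. By testing on a fixed finite net, choose for each $i$ a pair with
$$\big|U_i(y)-c_i+\mathbb E_a\,g_i(a)|y-a|\big|\le\delta\qquad(y\in\mathbb B).\tag{8}$$

**The instance.** Put $\eta=R^{-1/2}$. Let $W_{ij}=\Omega/(\omega_i\omega_j)$ if $ij$ is an edge, and $W_{ij}=0$ otherwise. In this proof, averages over nodes use the weights $\omega_i/\Omega$. Then
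$$\mathbb E_jW_{ij}\le1,\qquad\mathbb E_{ij}W_{ij}^2\le R,\qquad\mathbb E_{ij}W_{ij}|y_i-y_j|=\frac2\Omega\sum_{ij\in\Gamma}|y_i-y_j|.$$
Take each node $i$ with multiplicity $\omega_i|\mathcal A|$, and each *anchor* $a\in\mathcal A$ with multiplicity $\Omega$. Nodes and anchors then each make up half of the points. Set
$$d_{ij}=2+2\eta W_{ij}\ \ (i\ne j),\qquad d_{aa'}=2|a-a'|,\qquad d_{ia}=\eta\big(\Lambda+g_i(a)\big).$$
For large $R$ we have $\|D\|^2\le21$, and the row averages are at most $2$ for nodes and at most $5$ for anchors.

Suppose node $i$ is placed at $y_i$ and anchor $a$ at $x_a$. The first line of (3) gives
$$G(y,x)=\text{const}+\mathcal E(\nu_y)+\mathcal R(x)-\eta\,\mathcal P(y,x),$$
where
$$\begin{aligned}\mathcal R(x)&=|\mathbb E_ax_a|^2+\tfrac12\mathbb E_{aa'}\big(|a-a'|-|x_a-x_{a'}|\big)^2,\\ \mathcal P(y,x)&=\mathbb E_{ij}W_{ij}|y_i-y_j|+\mathbb E_{ia}\big(\Lambda+g_i(a)\big)|y_i-x_a|.\end{aligned}$$
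Since $\mathcal A$ is centered, $\mathcal R$ vanishes exactly at the orthogonal images of the identity placement $\iota:a\mapsto a$.

**Decoding.** Given the embedding, merge copies, center it, and shrink as in Lemma 3.2. Then apply the orthogonal map that best aligns $x$ with $\iota$ in least squares. The result has $|y_i|\le2$, $|x_a|\le5$ and $G(y,x)\le\mathrm{OPT}_k+\delta\eta$. Comparing with $(y^\circ,\iota)$ gives
$$\mathcal E(\nu_y)+\mathcal R(x)-\eta\,\mathcal P(y,x)\le2\delta\eta-\eta\,\mathcal P(y^\circ,\iota).\tag{9}$$
Since $0\le\mathcal P\le4+14\Lambda$, both $\mathcal E(\nu_y)$ and $\mathcal R(x)$ are $O_{k,\delta}(\eta)$.

Below, $o(1)$ tends to zero as $R\to\infty$, at a rate depending only on $k$ and $\delta$. The function $\mathcal R$ is continuous on a compact set, so $\max_a|x_a-a|=o(1)$. The function $\mathcal E$ is continuous on the weakly compact space of probability measures on $\mathbb B$, and its only zero is $\mu$. So the integrals of the fixed function $\Lambda\,\mathbb E_a|\cdot-a|$ against $\nu_y$ and $\nu_{y^\circ}$ differ by $o(1)$. Together with (8), this yields
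$$\frac{\Psi(y)-\Psi(y^\circ)}{\Omega}\le\mathcal P(y^\circ,\iota)-\mathcal P(y,x)+2\delta+o(1).$$
By (9) and $\mathcal E,\mathcal R\ge0$, the right side is at most $4\delta+o(1)$. Rounding the entries of $D$ to precision $1/R$ changes the relevant costs by $o(\eta)$, which is absorbed in the $o(1)$ term. ∎

We will use the lemma through two observations.

*Producing balanced placements.* Suppose $y^\circ$ is random with $\mathbb E\nu_{y^\circ}=\mu$. Suppose also that $y_i^\circ$ and $y_j^\circ$ are independent for all but a weighted $O(1/R)$ fraction of the pairs $(i,j)$. Then $\mathbb E\,\mathcal E(\nu_{y^\circ})=O(1/R)$, so $y^\circ$ is $\delta$-balanced with probability $1-o(1)$.

*Enforcing lists.* Give node $i$ a finite list of *options* $o\in\mathbb B$, each with a price in $[0,1]$, and put $U_i(y)=\min_o(\mathrm{price}(o)+2|y-o|)$. For a choice of one option per node, let
$$\Psi^*(o)=\sum_i\omega_i\,\mathrm{price}(o_i)-2\sum_{ij\in\Gamma}|o_i-o_j|.$$
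Then $\Psi(o)\le\Psi^*(o)$. Conversely, for any $y$, the options attaining the minima $U_i(y_i)$ satisfy $\Psi^*(o)\le\Psi(y)$, because $\omega_i\ge\deg(i)$.

### 6.2 Encoding Max-Cut

*Proof of Theorem 1.3.* Let $H=(V,E)$ be the given graph, so that $|V|\le2m$. Let $\kappa$ be a sufficiently small constant multiple of $\gamma$. The constants in the terms $O(\kappa)$ and $O(\kappa m)$ below are absolute. We treat separately $k\ge k_0$ and $k<k_0$, where $k_0=k_0(\kappa)$ is a large constant.

**Large dimension.** Put $b=\lfloor\kappa^2k/8\rfloor\ge1$. Color $H$ properly with four colors, and split the color classes into at most $R=2m/b+4$ *groups* of size at most $b$. The nodes of $\Gamma$ are the groups and the edges of $H$. Each edge of $H$ is linked to the two groups containing its endpoints. Take $\omega_i=\deg(i)$. Then $\Omega=4m$, and $2\sum_{ij\in\Gamma}1/(\omega_i\omega_j)$ equals the number of groups.

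For each group $g$ and each labeling $\ell\in\{\pm1\}^g$, draw an independent uniform unit vector $\theta_{g,\ell}$. The options of $g$ are the points $\varrho\theta_{g,\ell}$, at price $0$. An edge between groups $g$ and $g'$ has one option for each pair of labelings $(\ell,\ell')$, located at
$$-\varrho\,\frac{\theta_{g,\ell}+\theta_{g',\ell'}}{|\theta_{g,\ell}+\theta_{g',\ell'}|}.$$
Its price is $0$ if $(\ell,\ell')$ cuts the edge, and $1/5$ otherwise.

Call an edge *good* if the vectors of its two groups have all pairwise inner products in $[-\kappa,\kappa]$. By the spherical cap bound, this fails with probability at most $4^{b+1}e^{-\kappa^2k/2}\le\kappa$. So with probability at least $0.99$, all but $O(\kappa m)$ edges are good.

Choose an option for every node, and consider a link between a good edge and one of its groups. If the two options use the same labeling of that group, their distance is $\varrho\sqrt{2+\sqrt2}+O(\kappa)$. Otherwise the link is *inconsistent*, and the distance is $\varrho\sqrt2+O(\kappa)$. The two main terms differ by more than $1/5$.

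Let $\mathrm{unc}(o)$ count the edges left uncut by the labelings chosen at the groups. Each such edge pays a price or has an inconsistent link. With $c_0=-4m\varrho\sqrt{2+\sqrt2}$, we get
$$\Psi^*(o)\ge c_0+\tfrac25\mathrm{unc}(o)-O(\kappa m).$$
The consistent options $y^\circ$ of a fixed maximum cut satisfy $\Psi^*(y^\circ)\le c_0+\frac25\mathrm{unc}(y^\circ)+O(\kappa m)$.

Each $y_i^\circ$ is uniform on the sphere of radius $\varrho$, so it has law $\mu$. Two of these points are independent unless they involve a common group, and such pairs have weighted fraction $O(b/m)=O(1/R)$. Hence $y^\circ$ is $\kappa$-balanced with probability $1-o(1)$. Lemma 6.2 with $\delta=\kappa$ now produces a cut within $O(\kappa m)$ of the maximum. For $m\ge k$ we have $k/\varepsilon^2=441kR/\kappa^2=O(m/\kappa^4)$.

**Bounded dimension.** Only finitely many values of $k$ remain, so the bound on $k/(\varepsilon^2m)$ may now depend on $k$. Choose $z$ in the support of $\mu$ with $|z|\ge1/2$. Choose an integer $t\ge2$ such that the balls of radius $\kappa$ about $z$ and $-z$ each have $\mu$-measure at least $1/t$.

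Let $\Gamma$ be $H$ together with $(t-1)|V|$ isolated nodes. Give every node weight $3$, and take $R=m$. The vertices of $H$ have options $\pm z$ at price $0$, and the isolated nodes have potential $0$. Then $\Psi^*$ equals $-4|z|$ times the size of the corresponding cut.

Fix a maximum cut. Let $\mu_v$ be $\mu$ conditioned on the ball about $z$ or $-z$, according to the side of $v$. Since $\mu_v\le t\mu$, the measure $t|V|\mu-\sum_v\mu_v$ is nonnegative. Place each vertex $v$ according to $\mu_v$, and each isolated node according to the normalization of this remainder, all independently.

This placement has $\mathbb E\nu_{y^\circ}=\mu$, so some outcome is $(\kappa/t)$-balanced. Every outcome has $\Psi(y^\circ)\le-4|z|\,\mathrm{maxcut}(H)+O(\kappa m)$. Since $\Omega\le6tm$, Lemma 6.2 with $\delta=\kappa/t$ gives a cut within $O(\kappa m)$ of the maximum, and $1/\varepsilon^2=O_{k,\kappa}(m)$. ∎

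## 7 Hardness of Multiplicative Approximation

This section proves Theorem 1.4. Let $H=(V,E)$ be the given graph, and let $\kappa$ be a sufficiently small constant multiple of $\gamma$. Assume $1/m\le\varepsilon\le\kappa$, and put
$$L=\lceil\exp(\varepsilon m/\kappa^3)\rceil.$$

### 7.1 A Spin System on Wires

Color $H$ properly with the four corners of a regular tetrahedron of side $1$, centered at the origin of $\mathbb R^3$. For each vertex $u$, choose $z_u$ independently and uniformly from the ball of radius $\kappa$ about its corner. Every edge $e$ then has length $\lambda_e=1+O(\kappa)$.

The *sites* are the vertices and $L-1$ interior points on each edge. Each site $p$ has a position $z_p\in\mathbb R^3$, a unit vector $v_p\in\mathbb R^V$ and a weight $\omega_p$. A vertex $u$ has position $z_u$, vector $e_u$ and weight $2L$. Orient each edge as $(u,w)$, and list its sites as $p_0=u,p_1,\dots,p_L=w$. For $0<j<L$, set
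$$z_{p_j}=\Big(1-\frac jL\Big)z_u+\frac jLz_w,\qquad v_{p_j}=\cos\frac{\pi j}{2L}\,e_u-\sin\frac{\pi j}{2L}\,e_w,\qquad\omega_{p_j}=1.$$
The total weight is at most $5mL$. The *energy* of an assignment of spins $\chi_p\in\{\pm1\}$ is
$$\mathcal S(\chi)=\frac1{L^2}\sum_{\{p,q\}}\omega_p\omega_q\frac{\big(\langle v_p,v_q\rangle-\chi_p\chi_q\big)^2}{|z_p-z_q|^2},$$
summed over unordered pairs of distinct sites. Let $\mathrm{unc}(\chi)$ count the edges whose endpoints have equal spins.

Fix a maximum cut, and extend it to an assignment $\chi^*$ as follows. On the edge $(u,w)$, an interior site $p_j$ gets spin $\chi_u^*$ if $j\le L/2$, and spin $-\chi_w^*$ otherwise.

**Lemma 7.1** (Cost of a sign change). *Let $\omega_0=\omega_L=2L$, and let $\omega_j=1$ for $0<j<L$. For $\xi\in\{\pm1\}^{\{0,\dots,L\}}$, put*
$$w(\xi)=\sum_{i<j,\ \xi_i\ne\xi_j}\frac{\omega_i\omega_j}{(j-i)^2}.$$
*If $\xi_0\ne\xi_L$, then $w(\xi)\ge\ln L$. If $\xi$ changes sign only in the middle, then $w(\xi)\le\ln L+O(1)$.*

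*Proof.* Suppose $\xi_0\ne\xi_L$. For $1\le r\le j<L$, consider the path $0,r,r+j,r+2j,\dots$, which continues while its terms are below $L$ and then steps to $L$. Give this path weight $j^{-2}$. Every path has a link whose ends disagree, and the total weight of the paths is $\sum_{j<L}1/j\ge\ln L$.

An interior pair at distance $j$ is a link of exactly one path, which has weight $j^{-2}$. A pair $(0,r)$ or $(L-r,L)$ is a link of at most one path for each $j\ge r$, and of none for $j<r$. Its load is therefore at most $2/r\le2L/r^2$. So no pair carries more than its coefficient in $w$, which proves the lower bound.

For the upper bound, at most $j$ interior pairs at distance $j$ straddle the middle, and these contribute at most $\ln L+1$ in total. There are $O(L)$ straddling pairs with exactly one end in $\{0,L\}$, each with coefficient $O(1/L)$. The pair $(0,L)$ contributes $4$. ∎

**Lemma 7.2** (Energy counts uncut edges). *With probability at least $0.9$, distinct sites are at distance $\Omega(\kappa/(mL^2))$, and there is a number $\mathcal S_0=O(m^2/\kappa^2)$ such that*
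$$\begin{aligned}\mathcal S(\chi)&\ge\mathcal S_0+(4-O(\kappa))\,\mathrm{unc}(\chi)\ln L-O(m)\qquad\text{for all }\chi,\\ \mathcal S(\chi^*)&\le\mathcal S_0+(4+O(\kappa))\,\mathrm{unc}(\chi^*)\ln L+O(m/\kappa^2).\end{aligned}$$

*Proof.* The average of $|z|^{-2}$ over any ball of radius $r$ in $\mathbb R^3$ is at most $3/r^2$. This is where three dimensions are needed. Hence, if some $z_u$ appears in $z_p-z_q$ with a coefficient of absolute value at least $t$, then
$$\mathbb E|z_p-z_q|^{-2}\le3/(\kappa t)^2.\tag{10}$$
For distinct sites we can always take $t=1/L$. Summing over all pairs and applying Markov's inequality gives the separation bound with probability $0.99$.

We divide the pairs of sites into three kinds.

*Pairs whose vectors $v_p,v_q$ have disjoint supports.* Their numerators equal $1$ for every $\chi$. Let $\mathcal S_0$ be their total contribution. Inequality (10) with $t=1/2$ gives $\mathbb E\mathcal S_0=O(m^2/\kappa^2)$.

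*Interior sites on two different edges with a common vertex.* Their contribution is nonnegative for every $\chi$. Suppose the two sites lie at fractions $t\ge t'$ along their edges, measured from the common vertex. If $t<1/2$, then
$$\langle v_p,v_q\rangle=\chi_p^*\chi_q^*\cos(\pi t/2)\cos(\pi t'/2).$$
So the numerator at $\chi^*$ is $O(t^4)$, and this bound is trivial for $t\ge1/2$. The far endpoint of the first edge appears in $z_p-z_q$ with coefficient $t$, so (10) applies. There are $O(mL^2)$ such pairs, and their expected contribution to $\mathcal S(\chi^*)$ is $O(m/\kappa^2)$.

*The remaining pairs.* Each lies on a single edge $e=(u,w)$. Put $\xi_j=\chi_{p_j}$ for $j<L$, and $\xi_L=-\chi_w$. The numerator for $(p_i,p_j)$ is
$$\Big(\cos\frac{\pi(j-i)}{2L}-\xi_i\xi_j\Big)^2=4\cdot\mathbf 1_{\xi_i\ne\xi_j}+O\Big(\frac{(j-i)^2}{L^2}\Big).$$
The distance between these sites is $\lambda_e(j-i)/L$, and the sites of $e$ have total weight at most $5L$. So the pairs on $e$ contribute $4\lambda_e^{-2}w(\xi)+O(1)$. The pair $(p_0,p_L)$ is of the first kind, and leaving it out affects only the $O(1)$ term.

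The edge $e$ is uncut exactly when $\xi_0\ne\xi_L$. Under $\chi^*$, the sequence $\xi$ is constant on cut edges and changes sign only in the middle on uncut edges. Now apply Lemma 7.1 to each edge, and apply Markov's inequality to the contributions of the first two kinds. ∎

### 7.2 From Spins to Embeddings

Assume the conclusion of Lemma 7.2, and regard $\mathbb R^3$ as a subspace of $\mathbb R^{k-1}$. Put $\alpha=(mL)^{-c_1}$ and $M=(mL)^{c_2}$, where $c_1$ and then $c_2$ are chosen as sufficiently large integer constants. Let $D$ be the distance matrix of the following points of $\mathbb R^{k-1}\times\mathbb R^V$:

- for each site $p$, the point $(z_p,\alpha v_p)$ with multiplicity $\omega_p$;
- for each $a\in\{0,e_1,\dots,e_{k-1}\}$, the *anchor* $(a,0)$ with multiplicity $M$.

We work with the unnormalized cost $\mathcal C=n^2F/2$. For an assignment $\chi$, let $x^\chi$ be the embedding in $\mathbb R^k$ that places site $p$ at $(z_p,\alpha\chi_p)$ and anchor $a$ at $(a,0)$.

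**Lemma 7.3** (Cheap embeddings are spin assignments).

*(a) Every $\chi$ satisfies $|\mathcal C(x^\chi)-\alpha^4L^2\mathcal S(\chi)|\le\alpha^4L^2$.*

*(b) From any $x$ with $\mathcal C(x)\le1$, one can compute $\chi$ with $\mathcal C(x^\chi)\le\mathcal C(x)+\alpha^4L^2$.*

*Proof.* (a) The embedding $x^\chi$ is exact on all pairs involving an anchor. For sites with $r=|z_p-z_q|\ge\alpha$, expanding the two square roots gives
$$d_{pq}-|x_p^\chi-x_q^\chi|=\frac{\alpha^2\big(\chi_p\chi_q-\langle v_p,v_q\rangle\big)}r+O(\alpha^4/r^3).$$
Square and sum over pairs. The total error is $O(m^2L^2\alpha^6/r_{\min}^4)$, where $r_{\min}$ is the least distance between sites. By the separation bound, this is at most $\alpha^4L^2$ when $c_1$ is large.

(b) Merge copies, and put $\beta=M^{-1/2}$. Implied constants here may depend on $k$. Every distance involving an anchor is correct to within $\beta$. Translate so that anchor $0$ is at the origin. By polarization, the other anchors have Gram matrix $I+O(\beta)$. After an orthogonal map they therefore lie within $O(\beta)$ of $e_1,\dots,e_{k-1}$.

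By polarization again, the first $k-1$ coordinates of site $p$ are $z_p+O(\beta)$. Its squared norm is $|z_p|^2+\alpha^2+O(\beta)$. Hence its last coordinate is within $O(\sqrt\beta)$ of $\alpha\chi_p$, where $\chi_p$ is the sign of that coordinate. Passing to $x^\chi$ removes all error on pairs involving anchors, and changes the cost of the other pairs by $O(m^2L^2\sqrt\beta)$. This is at most $\alpha^4L^2$ when $c_2$ is large. ∎

*Proof of Theorem 1.4.* The instance has $n=(mL)^{O(1)}\le(m2^{\varepsilon m})^C$ points. Let $x$ be a $(1+\varepsilon)$-approximate embedding. By Lemmas 7.2 and 7.3(a), $\mathcal C(x)\le(1+\varepsilon)\mathcal C(x^{\chi^*})\le1$ when $c_1$ is large. Lemma 7.3 then gives an assignment $\chi$ with
$$\mathcal S(\chi)\le(1+\varepsilon)\mathcal S(\chi^*)+O(1).\tag{11}$$
Changing every entry of $D$ by at most $\delta$ changes $\sqrt{\mathcal C}$ by at most $n\delta$ for every embedding. So (11) still holds when the positions are sampled, and $D$ is rounded, to $O(\log n)$ bits.

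Substitute Lemma 7.2 into (11), and use $1/m\le\varepsilon\le\kappa$:
$$4\big(\mathrm{unc}(\chi)-\mathrm{unc}(\chi^*)\big)\ln L\le O(\kappa m\ln L)+O(\varepsilon m^2/\kappa^2).$$
Since $\ln L\ge\varepsilon m/\kappa^3$, the last term is also $O(\kappa m\ln L)$. The vertex spins of $\chi$ therefore define a cut within $O(\kappa m)\le\gamma m$ of the maximum. ∎

### 7.3 Consequences

*Proof of Corollary 1.5.* Max-3SAT has a linear-size L-reduction to Max-Cut on graphs of maximum degree three [PY91, AK00]. Combine it with Dinur's quasi-linear PCP [Din07]. Then, for some $\gamma>0$, 3SAT on $N$ clauses reduces to $\mathrm{Cut}_\gamma$ with $m=N\,\mathrm{polylog}\,N$ edges.

(a) By Theorem 1.3, an additive scheme with running time $2^{O(\varepsilon^{-2+\beta})}\mathrm{poly}(n,B)$, where we may assume $\beta<1$, solves $\mathrm{Cut}_\gamma$ in time $2^{O(m^{1-\beta/2})}$. Next, suppose a multiplicative scheme runs in time $B^{O(\varepsilon^{-a})}\mathrm{poly}(n)$ for some $a\ge1$. Theorem 1.4 with $\varepsilon=m^{-1/(a+1)}$ then solves $\mathrm{Cut}_\gamma$ in time $\exp(O(m^{a/(a+1)}\log m))$. Both bounds contradict the hypothesis.

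(b) Gap-ETH states that, for some constant gap, distinguishing satisfiable sparse 3-CNF formulas from those far from satisfiable takes time $2^{\Omega(N)}$. By the same L-reduction, there are then $\gamma,c'>0$ such that $\mathrm{Cut}_\gamma$ has no $O(2^{c'm})$-time algorithm. Theorem 1.3 gives the first claim with $c=c'/(2C)$. For the second, apply Theorem 1.4 with a sufficiently small fixed $\varepsilon$, and use $\log_2 n\le C\varepsilon m+O(\log m)$. ∎
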